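# Tunneling inversion beyond Migdal's theorem: uniqueness and the vertex strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunneling inversion with the lowest-order vertex correction has so far been a numerical fit, with the vertex strength taken from band theory. We show that the tunneling data determine this strength. In the local approximation, an exact high-frequency law for the gap yields the vertex strength, the Coulomb pseudopotential $\mu^*$, and the first moment of $\alpha^2F(\Omega)$ at any coupling. We then prove that the full inversion is unique in three settings: for any bounded spectrum when the vertex correction is absent; for spectra that cross a bounded number of times when it is small; and for almost all spectra on a frequency grid when it is arbitrary. In the last case the inversion is a single linear system.

Much of what is known about the pairing interaction in conventional superconductors comes from tunneling. McMillan and Rowell [1] adjusted $\alpha^2F(\Omega)$ and $\mu^*$ until the Migdal-Eliashberg equations reproduced the measured density of states (DOS). Freericks, Nicol, Liu, and Quong [2] added the lowest-order vertex correction, took its strength from a density-functional calculation, and refitted the data for Pb. They obtained two different spectra, one from each theory, and could not decide which fit was better. This leaves two questions. Can the data distinguish the theories at all? And does the vertex-corrected inversion have only one answer? We address both in this contribution.

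Earlier work has not settled them. Galkin, D'yachenko, and Svistunov [3] recovered the gap from the DOS by a dispersion relation, which makes the conventional inversion linear, but we know of no proof that its solution is unique. Miller, Freericks, and Nicol [4] found that a change in $\mu^*$ can mimic most effects of vertex corrections, and proposed high-bias tunneling as the best test. Later studies [5–7] treat band structure and Coulomb interactions more realistically, but compute forward from a known interaction. We borrow the data-first viewpoint of Ref. [3], the angle variables of Yuzbashyan and Altshuler [8], and the use of high-frequency expansions to isolate moments, familiar from self-energy sum rules [9]. Table 1 summarizes the results.

**Table 1.** Scope of the four theorems. The vertex strength $\kappa$ is unknown in each, and the electron-phonon coupling need not be weak.

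| Theorem | True $\kappa$ | Spectra | What the data determine |
|---|---|---|---|
| 1 | any | $\alpha^2F=O(\Omega^{-3})$ | $\kappa$, $\mu^*$, first moment, explicitly |
| 2 | zero | bounded support | all parameters, by recursion |
| 3 | small | bounded support and number of crossings | all parameters, with Lipschitz stability |
| 4 | any | finite grid, almost all on the principal branch | all parameters, by one linear solve |

We use the model of Ref. [2] at a temperature $T>0$: (i) the electronic DOS $\rho(0)$ is constant; (ii) the self-energy is local and contains the one-phonon and crossed two-phonon diagrams; and (iii) the Coulomb repulsion enters only the anomalous self-energy. The phonon sums are not truncated. Define

$$
\kappa=\pi C\rho(0),\qquad d\xi=2\Omega\,\alpha^2F(\Omega)\,d\Omega,\qquad \lambda(\nu)=\int\frac{d\xi}{\Omega^2+\nu^2},\qquad M=\int d\xi>0,
$$

where $C$ is the Fermi-surface average of Ref. [2], and let $\lambda_l=\lambda(2\pi Tl)$. At $\omega_n=\pi T(2n+1)$ set

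$$
u_n=e^{i\theta_n}=\frac{\omega_n+i\Delta_n}{\sqrt{\omega_n^2+\Delta_n^2}},
$$

so that $|\theta_n|\le\pi/2$ for $n\ge0$ and $\theta_{-n-1}=\pi-\theta_n$. Equations (1) and (2) of Ref. [2] are then the real and imaginary parts of

$$
Z_n(\omega_n+i\Delta_n)=\omega_n-i\phi+\pi T\sum_l\lambda_lu_{n-l}-\kappa(\pi T)^2\sum_{l,l'}\lambda_l\lambda_{l'}u_{n-l}u_{n-l'}\bar u_{n-l-l'} .
$$

We write the Coulomb term with the usual cutoff, $\phi=\mu^*\pi T\sum_{|\omega_n|<\omega_c}\sin\theta_n$. Multiplying by $\bar u_n$ and taking the imaginary part eliminates $Z_n$:

$$
\omega_n\sin\theta_n+\phi\cos\theta_n=L_n[\lambda]-\kappa V_n[\lambda,\lambda], \tag{1}
$$

$$
L_n[\lambda]=\pi T\sum_l\lambda_l\sin(\theta_{n-l}-\theta_n),
$$

$$
V_n[\lambda,\lambda']=(\pi T)^2\sum_{l,l'}\lambda_l\lambda'_{l'}\sin(\theta_{n-l}+\theta_{n-l'}-\theta_{n-l-l'}-\theta_n).
$$

Terms with $l=0$ or $l'=0$ vanish, so we may set $\lambda_0=0$. We take the true model to have $\phi\neq0$. Then $\phi$ and the angles determine $\mu^*$.

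The angles follow from the experiment. When a tunneling DOS $N(E)$ exists, $\cos\theta$ and $\sin\theta$ continue analytically to the upper half-plane, and $\cos\theta_n$ is the Poisson integral of $N$ at height $\omega_n$. The normalized conductance $\sigma(U)$ at bias $U$ is $N$ convolved with the thermal kernel, whose Fourier transform is $\pi Tt/\sinh\pi Tt$. Hence, for $n\ge0$,

$$
\cos\theta_n=\frac1{4\pi^2T}\int_{-\infty}^\infty dU\,\sigma(U)\,\ln\frac{U^2+(\omega_n+\pi T)^2}{U^2+(\omega_n-\pi T)^2}. \tag{2}
$$

Indeed, the kernel in Eq. (2) has the transform $e^{-\omega_n|t|}\sinh(\pi Tt)/\pi Tt$, so the product of the two transforms is that of the Poisson kernel. The kernel is positive with unit integral, so this step does not amplify noise. Since $\sigma$ also determines $N$, it determines $\sin^2\theta$ throughout the half-plane. Analyticity then fixes $\sin\theta$ up to an overall sign, which is a choice of gauge.

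From now on "the data" means the sequence $\theta_n$. Given the data, Eq. (1) is a quadratic equation for the spectrum. We begin with its behavior at high frequency.

**Theorem 1.** *Let $\alpha^2F$ have bounded support, or be $O(\Omega^{-3})$ at large $\Omega$. For any $\kappa$, every solution of Eq. (1) with $\phi\ne0$ satisfies*

$$
\Delta_n=-\phi\left[1+\frac{M\ln(\omega_n/\omega_*)}{\omega_n^2}+\frac{2\kappa M^2\ln^2\omega_n}{\omega_n^3}+O\!\left(\frac{\ln\omega_n}{\omega_n^3}\right)\right] \tag{3}
$$

*for some constant $\omega_*$. The data therefore determine $\mu^*$, $M$, and $\kappa$. In particular, no Migdal-Eliashberg model in this class reproduces data generated with $\kappa\neq0$.*

*Proof.* We use units with $2\pi T=1$ until Theorem 4. The hypothesis gives $\lambda(\nu)=M/\nu^2+O(\nu^{-3})$ and $d\lambda/d\nu=-2M/\nu^3+O(\nu^{-4})$.

Let $\omega>0$ be the external frequency. In this proof the subscripts 1, 2, 3 refer to $\omega_1=\omega-\nu$, $\omega_2=\omega-\nu'$, and $\omega_3=\omega-\nu-\nu'$, whose signs are $s_i$. Let $\vartheta=\theta$ at positive frequency and $\vartheta=\theta-\pi$ at negative frequency, so that $\vartheta$ is odd. Then

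$$
2L=\sum_\nu\lambda(\nu)s_1\sin(\vartheta_1-\vartheta),\qquad 4V=\sum_{\nu,\nu'}\lambda(\nu)\lambda(\nu')s_1s_2s_3\sin\Theta,
$$

with $\Theta=\vartheta_1+\vartheta_2-\vartheta_3-\vartheta$. Both sums are bounded, so Eq. (1) gives $\vartheta=O(1/\omega)$. This makes both sums $O(1/\omega)$, and hence $r:=\vartheta+\phi/\omega=O(\omega^{-2})$. Put

$$
\varepsilon=\omega^{-3}\ln\omega+\max_{|\omega'|\ge\omega/8}|r(\omega')|.
$$

We split the sum for $4V$ into four parts. Let $\mathcal A$ be the region $|\omega_1|,|\omega_3|\le\omega/4$, and let $\mathcal A'$ be its image under $\nu\leftrightarrow\nu'$. These two regions are disjoint.

(i) For $|\nu|,|\nu'|\le\omega/8$ all signs are positive, and

$$
\sin\Theta=\frac{\phi\,\nu\nu'(\omega_1+\omega_2)}{\omega\omega_1\omega_2\omega_3}+O(\varepsilon)=\frac{2\phi\nu\nu'}{\omega^3}+O\!\left(\frac{|\nu\nu'|(|\nu|+|\nu'|)}{\omega^4}+\varepsilon\right).
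$$

The first term cancels by parity, and the rest sums to $O(\varepsilon)$.

(ii) For $|\nu|,|\nu'|>\omega/8$, outside $\mathcal A\cup\mathcal A'$, bound $|\sin\Theta|$ by a constant times $\omega^{-1}+\sum_i|\omega_i|^{-1}$. Each term contributes $O(\omega^{-3}\ln\omega)$.

(iii) For $|\nu'|\le\omega/8<|\nu|$, outside $\mathcal A$, the frequencies $\omega_1$ and $\omega_3$ have the same sign and exceed $\omega/8$ in magnitude. Both $\vartheta_1-\vartheta_3$ and $\vartheta_2-\vartheta$ are then $O(|\nu'|/\omega^2+\varepsilon)$. Since $\sum_{|\nu|>\omega/8}\lambda(\nu)=O(1/\omega)$, the contribution is $O(\varepsilon)$. The mirror region is the same.

(iv) In $\mathcal A$ we have $s_2=1$, $\lambda(\nu)=O(\omega^{-2})$, and $\vartheta_2-\vartheta=O(|\nu'|/\omega^2+\varepsilon)$. Replacing $\sin\Theta$ by $\sin(\vartheta_1-\vartheta_3)$ therefore costs $O(\varepsilon)$. Because $\nu'=\omega_1-\omega_3$, the factor $\lambda(\nu')s_1s_3\sin(\vartheta_1-\vartheta_3)$ is antisymmetric under $\omega_1\leftrightarrow\omega_3$. We may thus replace $\lambda(\nu)$ by

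$$
\tfrac12[\lambda(\omega-\omega_1)-\lambda(\omega-\omega_3)]=\frac{M\nu'}{\omega^3}\left[1+O\!\left(\frac{|\omega_1|+|\omega_3|}{\omega}\right)\right].
$$

For $\nu'\ne0$,

$$
\nu'\lambda(\nu')s_1s_3\sin(\vartheta_1-\vartheta_3)=\frac{M\phi}{|\omega_1\omega_3|}+O\!\left(\frac{\omega_1^{-2}+\omega_3^{-2}}{|\nu'|}\right).
$$

The main term sums to $4M\phi\ln^2\omega+O(\ln\omega)$, and both error terms sum to $O(\ln\omega)$.

Adding $\mathcal A$ and $\mathcal A'$ gives

$$
V=2\phi M^2\,\omega^{-3}\ln^2\omega+O(\varepsilon). \tag{4}
$$

For $L$, let $e(\omega_1)=\sin\theta_1+\phi/|\omega_1|$. Use $\sin(\vartheta_1-\vartheta)=\sin\vartheta_1-\sin\vartheta+O(\vartheta_1^2|\vartheta|+|\vartheta_1|\vartheta^2)$ to obtain

$$
2L=-\frac\phi\omega\sum_{\nu\neq0}\frac{\nu\lambda(\nu)}{|\omega-\nu|}+\sum_\nu\lambda(\nu)e(\omega_1)+O(\varepsilon).
$$

The difference $\nu\lambda(\nu)-M/\nu$ is odd and $O(\nu^{-2})$, so it contributes $O(\varepsilon)$. Partial fractions give

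$$
\sum_{\nu\ne0}\frac1{\nu|\omega-\nu|}=\frac2\omega\left[\psi(\omega+\tfrac12)-\psi(\tfrac12)\right]-\frac1{\omega^2},
$$

with $\psi$ the digamma function.

So far $e$ and $\varepsilon$ are $O(\omega^{-2})$, so $L$ and $V$ are $O(\omega^{-2}\ln\omega)$. Equation (1) now improves $r$, $e$, and $\varepsilon$ to $O(\omega^{-3}\ln\omega)$. It follows that $\sum\lambda e=M\omega^{-2}\sum e+O(\varepsilon)$, and therefore

$$
L=-\phi M\omega^{-2}\ln(\omega/\omega_*)+O(\varepsilon),\qquad \ln\omega_*=\psi(\tfrac12)+\frac1{2\phi}\sum_{\omega'} e(\omega').
$$

The left side of Eq. (1) is $(\Delta_n+\phi)\cos\theta_n$, with $\cos\theta_n=1+O(\omega^{-2})$. This proves Eq. (3). ∎

To recover the whole spectrum, we need to know that $L$ loses no information. The following lemma is the key step.

**Lemma.** *Let $\theta$ solve Eq. (1) with $\kappa=0$, $\phi\neq0$, and a spectrum of bounded support. Let $X(\tau)$ be real analytic on $[0,2\pi]$ and symmetric about $\pi$, with $X=c\tau^k+O(\tau^{k+1})$, $c\neq0$, and $k\ge1$. If $x_l$ are its Fourier coefficients, then as $n\to\infty$*

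$$
L_n[x]\sim\frac{c\,\phi\,k!}{\omega_n^{k+1}}\times\begin{cases}\pi^{-1}\sin(\pi k/2)\,\ln\omega_n,&k\text{ odd},\\[2pt]-\tfrac12\cos(\pi k/2),&k\text{ even}.\end{cases} \tag{5}
$$

*Proof.* Put $f=\sin\theta$ and $g=\cos\theta$. Say that a sequence lies in $S^m$ if its $j$th differences $\nabla^j$ are $O(|n|^{m-j})$ for every $j\ge 0$. Thus $\lambda\in S^{-2}$.

Suppose $b$ is bounded and $\nabla^jb=O(|n|^{-p})$ with $0\le p\le j+1$. Then $\nabla^j(\lambda*b)=O(|n|^{-p})$. To see this, cut the convolution smoothly at $|l|\approx|n|/2$. Let the differences act on $b$ in the inner part and on $\lambda$ in the outer part.

For large $n$, Eq. (1) reads

$$
\tan\theta_n=\frac{-\phi+\frac12(\lambda*f)_n}{\omega_n+\frac12(\lambda*g)_n}.
$$

Assume that the differences of $f$ and $g$ of each order $i<j$ are $O(n^{-i})$. Their $j$th differences, and those of the convolutions, are then $O(n^{1-j})$. The denominator supplies one more power of $1/n$. By induction $f,g\in S^0$. The same formula now gives $\theta\in S^{-1}$ for $n>0$, then $\lambda*f\in S^{-1}$, and finally

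$$
f_n+\phi/|\omega_n|\in S^{-2},\qquad g_n-\operatorname{sgn}\omega_n\in S^{-2}.
$$

Write $\mathcal O(|\tau|^a)$ for a function whose $j$th derivative is $O(|\tau|^{a-j})$ for every $j$. We use two standard consequences of dyadic decomposition (cf. [10]):

- A Fourier series with coefficients in $S^{-3/2}$ is smooth away from $\tau=0$ (mod $2\pi$), and equals a constant plus $\mathcal O(|\tau|^{1/2})$ near it.
- A singularity $\mathcal O(|\tau|^a)$ with $a>0$ contributes $O(n^{-a-1})$ to the Fourier coefficients.

The series $\sum e^{i\omega_n\tau}/|\omega_n|$ and $\sum\operatorname{sgn}(\omega_n)e^{i\omega_n\tau}$ sum to $2\ln|\cot(\tau/4)|$ and $i/\sin(\tau/2)$. The series of $f$ and $g$ are therefore

$$
\mathcal F=2\phi\ln|\tau|+c_0+\mathcal O(|\tau|^{1/2}),\qquad \mathcal G=2i/\tau+\mathcal O(|\tau|^{1/2}).
$$

Now $2L_n[x]=g_n(x*f)_n-f_n(x*g)_n$. The two convolutions are the Fourier coefficients of $X\mathcal F$ and $X\mathcal G$, and the periodic extension of $X$ is $c|\tau|^k+\mathcal O(|\tau|^{k+1})$.

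The Fourier transform of $|\tau|^a$ is $-2\Gamma(a+1)\sin(\pi a/2)\,\omega^{-a-1}$. Differentiating at $a=k$ gives the transform of $|\tau|^k\ln|\tau|$, and this term of $X\mathcal F$ produces Eq. (5). The term $c_0|\tau|^k$ has no logarithm for odd $k$ and is smooth for even $k$. The rest of $X\mathcal F$ gives $O(n^{-k-3/2})$.

The leading part of $X\mathcal G$ is proportional to $|\tau|^k/\tau$, which is smooth for even $k$. Hence $f_n(x*g)_n$ is $O(n^{-k-1})$ for odd $k$ and $O(n^{-k-2})$ for even $k$. In both cases it is smaller than the term in Eq. (5). ∎

We apply the lemma to a signed measure, or a distribution, $\eta$ in the variable $y=\Omega^2\in[0,\Omega_m^2]$. With $x_l=\int d\eta/(y+l^2)$ for $l\ne0$, set

$$
X_\eta(\tau)=\sum_{l\neq0}x_l(e^{il\tau}-1)=\pi\int d\eta\,\frac{\cosh\Omega(\pi-\tau)-\cosh\pi\Omega}{\Omega\sinh\pi\Omega},\qquad0\le\tau\le2\pi .
$$

The integrand is smooth in $y$ and entire in $\tau$. If $X_\eta\equiv0$, then every $x_l$ vanishes. Expanding in $l^{-2}$ shows that all moments of $\eta$ vanish, so $\eta=0$. Thus Eq. (5) applies, with some finite $k$, to every $\eta\ne0$.

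**Theorem 2.** *Data generated with $\kappa=0$, $\phi\neq0$, and a spectrum of bounded support come from no other model of bounded support, whatever its $\kappa$. The spectrum is recovered as follows. Let $E^{(k)}$ be the Fourier coefficients of $|2\sin(\tau/2)|^k$. Near $\tau=0$ one has $X_\xi=\sum_{k\ge1}c_k|2\sin(\tau/2)|^k$, where*

$$
c_k=\lim_{n\to\infty}\frac{\omega_n\sin\theta_n+\phi\cos\theta_n-\sum_{j<k}c_jL_n[E^{(j)}]}{L_n[E^{(k)}]} . \tag{6}
$$

*Proof.* Theorem 1 fixes $\phi$ and forces $\kappa=0$ for any competing model. The numerator in Eq. (6) is $c_kL_n[E^{(k)}]$ plus $L_n$ of a function that vanishes to order at least $k+1$. By the lemma, the latter is $o(L_n[E^{(k)}])$. The $c_k$ determine the analytic function $X_\xi$, and hence $\xi$. ∎

Next we restore the vertex correction. Say that two spectra *cross at most $J$ times* if $P(y)(\xi-\xi')$ has one sign for some monic polynomial $P$ of degree at most $J$ with all its roots in $[0,\Omega_m^2]$. Such a bound holds for spectra on a grid. It also holds for splines and sums of Einstein modes with a bounded number of pieces, even when the knots or mode frequencies are unknown.

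**Theorem 3.** *Fix $T$, $\Omega_m$, $J$, and a compact interval $I\subset(0,\infty)$. Consider models with support in $[0,\Omega_m]$ and with $M,|\phi|\in I$. There are $\kappa_0,K>0$ such that any two of them with $|\kappa|,|\kappa'|\le\kappa_0$, whose spectra cross at most $J$ times, satisfy*

$$
\delta:=\max_{0\le k\le J}\left|\int y^k\,d(\xi-\xi')\right|+|\phi-\phi'|+|\kappa-\kappa'|\le K\sup_n|\theta_n-\theta_n'| . \tag{7}
$$

*If their data agree, the models are identical.*

*Proof.* Any smooth $h(y)$ equals its interpolating polynomial at the roots of $P$, plus $P$ times a divided difference of $h$. Since $P(\xi-\xi')$ has one sign,

$$
\left|\int h\,d(\xi-\xi')\right|\le\text{const}\cdot\|h\|_{C^J}\,\delta . \tag{8}
$$

So $\delta=0$ implies $\xi=\xi'$. Also $|\lambda_l-\lambda_l'|\le\text{const}\cdot\delta/l^2$.

Suppose Eq. (7) fails. Then there is a sequence of pairs with $\kappa,\kappa'\to0$ and $\sup_n|\theta_n-\theta_n'|=o(\delta)$. Along a subsequence, $\xi$ converges weakly, and $\phi$ and each $\theta_n$ converge. The limit solves Eq. (1) with $\kappa=0$, $\phi\neq0$, and $M>0$.

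By Eq. (8) we may also assume that $(\xi-\xi')/\delta$ tends to a distribution $\eta$, that $(\phi-\phi')/\delta\to p$, and that $(\kappa-\kappa')/\delta\to q$. The normalization ensures that $(\eta,p,q)\neq0$. Subtract the two copies of Eq. (1) at fixed $n$ and divide by $\delta$. The term $\kappa'(V_n[\lambda,\lambda]-V_n[\lambda',\lambda'])$ is $o(\delta)$, so dominated convergence gives

$$
p\cos\theta_n-L_n[x]+q\,V_n[\lambda,\lambda]=0\qquad\text{for all }n, \tag{9}
$$

where $x$ is the kernel of $\eta$.

Letting $n\to\infty$ gives $p=0$. By Eq. (4), $V_n$ is asymptotic to a nonzero multiple of $\omega_n^{-3}\ln^2\omega_n$. No case of Eq. (5) has this form, and none vanishes. Hence $q=0$ and $\eta=0$, a contradiction. ∎

The proof also supplies a convergent algorithm for any finite linear basis of spectra, such as a grid. Equation (9) has only the trivial solution. By compactness, finitely many $n$ then give a matrix of full rank, uniformly for small $\kappa$. The steps are:

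1. Solve those rows of Eq. (1) for $(\phi,\lambda)$ by linear least squares, omitting $V$. The error is $O(\kappa)$.
2. Evaluate $V$ with the current $\lambda$, and solve the same rows, now linear in $(\phi,\lambda,\kappa)$.
3. Repeat step 2.

At each step the true parameters leave the residual $\kappa(V[\lambda_{\rm old},\lambda_{\rm old}]-V[\lambda,\lambda])$, so the error shrinks by a factor $O(\kappa)$. The method needs neither a forward solution of the gap equation nor a continuation to the real axis.

Finally, we remove the restriction to small $\kappa$. Fix distinct frequencies $\Omega_1,\dots,\Omega_d>0$, and let $\alpha^2F=\sum_jA_j\delta(\Omega-\Omega_j)$ and $\lambda^j(\nu)=2\Omega_j/(\Omega_j^2+\nu^2)$. Treating the products $B_{ij}=\kappa A_iA_j$ as independent unknowns, a standard device, makes Eq. (1) linear:

$$
\omega_n\sin\theta_n=-\phi\cos\theta_n+\sum_jA_jL_n[\lambda^j]-\sum_{i,j}B_{ij}V_n[\lambda^i,\lambda^j]. \tag{10}
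$$

There are $D=1+d+d(d+1)/2$ unknowns. The issue is whether the matrix is invertible.

After division by $\omega_n$, Eq. (1) is an analytic equation for the bounded sequence $\theta$ and the real parameters $(A,\phi,\kappa,T)$. For $|\theta_n|<\pi/2$, its $\theta$ derivative is an invertible diagonal operator plus a compact one. The *regular* solutions, where the derivative in all variables is onto, therefore form an analytic manifold of dimension $d+3$. Define the *principal branch* $\mathcal B$ as the connected component containing the BCS-type solutions $A=0$, $\tan\theta_n=-\phi/\omega_n$.

**Theorem 4.** *There are $D$ indices $n$ for which Eq. (10) is nonsingular everywhere on $\mathcal B$ outside a closed set of measure zero. For almost every point of $\mathcal B$, one linear solve thus returns $\alpha^2F$, $\mu^*$, and $\kappa$. No other model on the grid, with any vertex strength and on any branch, gives the same data.*

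*Proof.* The determinant is analytic on the connected manifold $\mathcal B$. It suffices to find one point, and one set of rows, where it is nonzero.

Take $A=0$, divide the $L$ and $V$ columns by $-\phi$, and let $\phi\to0$. The first column tends to 1, and the others tend to

$$
\pi T\sum_\nu\lambda^j(\nu)s_1\left(\frac1{\omega_1}-\frac1\omega\right),\qquad(\pi T)^2\sum_{\nu,\nu'}\lambda^i(\nu)\lambda^j(\nu')s_1s_2s_3\left(\frac1{\omega_1}+\frac1{\omega_2}-\frac1{\omega_3}-\frac1\omega\right).
$$

Now let $T\to0$ with $\omega_n\to\omega>0$. For the continuous, decaying functions $h$ that occur here, $\pi T\sum_{\omega'}h(\omega')/|\omega'|=h(0)\ln(1/T)+o(\ln(1/T))$. Each $1/\omega_i$ term is thus dominated by $\omega_i=0$, and the remaining sum becomes an integral. The $1/\omega$ terms stay bounded. After division by $\ln(1/T)$, the columns tend to $\lambda^j(\omega)$ and

$$
\begin{aligned}
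v_{ij}(\omega)={}&\lambda^i(\omega)\int_\omega^\infty\lambda^j(\nu)\,d\nu+\lambda^j(\omega)\int_\omega^\infty\lambda^i(\nu)\,d\nu\\
&-\int_0^\omega\lambda^i(\omega-\nu)\lambda^j(\nu)\,d\nu+\frac12\int_{-\infty}^\infty\lambda^i(\omega-\nu)\lambda^j(\nu)\,d\nu .
\end{aligned} \tag{11}
$$

We claim that $1$, the $\lambda^j$, and the $v_{ij}$ with $i\le j$ are linearly independent. Suppose a combination vanishes, with symmetric coefficients $b_{ij}$ multiplying $v_{ij}$. The last integral in Eq. (11) is rational in $\omega$. The others are rational combinations of the logarithms $\ln(1\pm i\omega/\Omega_k)$, as follows from partial fractions and

$$
\int_0^\omega\frac{d\nu}{(\omega-\nu-\alpha)(\nu-\beta)}=\frac{\ln(1-\omega/\alpha)+\ln(1-\omega/\beta)}{\omega-\alpha-\beta}.
$$

These logarithms have distinct branch points, so the coefficient of each must vanish. For $\ln(1+i\omega/\Omega_k)$ this gives

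$$
\sum_jb_{kj}\left[\lambda^j(\omega)+\lambda^j(\omega-i\Omega_k)\right]=0 .
$$

If $\Omega_j$ is the largest frequency with $b_{kj}\ne0$, nothing cancels the pole at $\omega=i(\Omega_k+\Omega_j)$. Hence $b=0$. The functions $1$ and $\lambda^j$ are plainly independent, which proves the claim.

Some $D$ positive frequencies therefore give a nonzero limiting determinant. Choose $T$ small, take the nearest Matsubara frequencies, and then choose $\phi$ small. This is the required point. Outside the zero set of the determinant, and the null sets $A=0$ and $\phi=0$, the data fix $\phi$, $A$, and $B$, and hence $\mu^*$ and $\kappa$. ∎

As a check on signs and factors, the effective coupling $\lambda(0)-\kappa\sum_{ij}A_iA_jv_{ij}(0)$ reproduces the weak-coupling reduction of $T_c$ in Eq. (8) of Ref. [2].

The branch $\mathcal B$ contains the usual superconducting state. Consider any solution with $\kappa=0$, $A_j\ge0$, $\phi\le0$, and $0<\theta_n<\pi/2$ for $n\ge0$. With $2\pi T=1$, the Jacobian $H$ of Eq. (1) is symmetric, and its off-diagonal entries are

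$$
H_{nm}=-\tfrac12\left[\lambda_{n-m}\cos(\theta_n-\theta_m)+\lambda_{n+m+1}\cos(\theta_n+\theta_m)\right]\le0 .
$$

Using Eq. (1), one finds

$$
(H\sin\theta)_n=-\phi+\tfrac12\sum_{m\in\mathbb Z}\lambda_{n-m}\sin\theta_m\left[1-\operatorname{sgn}(\omega_m)\cos(\theta_m-\theta_n)\right]>0 .
$$

A symmetric matrix with these two properties is positive definite. A bounded null vector would decay as $n^{-3}$, so none exists, and the solution is regular.

Now make $\phi$ negative and then scale $A$ to zero. The angles stay in $(0,\pi/2)$ along this path, for three reasons:

- Reaching $\theta_n=\pi/2$ would require $\omega_n\le0$ in Eq. (1).
- Reaching $\theta_n=0$ would require $\phi\ge0$.
- A negative minimum cannot enter from large $n$, since Eq. (1) permits one only where $\omega_n\le\sum_l\lambda_l$.

The bound $\theta_n=O(1/\omega_n)$ keeps the path compact, so it reaches $A=0$. Thus $\mathcal B$ contains the nodeless $\mu^*=0$ solution at every coupling strength. It also contains everything reached from it by turning on $\mu^*$ and $\kappa$ through regular solutions.

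We close with the meaning and limits of these results. Within the model, a vertex correction cannot be absorbed into $\mu^*$ or into a spectrum that decays at least as fast as $\Omega^{-3}$. The mimicry found in Ref. [4], and the near agreement of the two fits in Ref. [2], are therefore not exact degeneracies. The vertex strength can in principle be fitted along with $\alpha^2F$, and then compared with band theory.

This does not mean that the existing Pb data resolve it. The band structure of Ref. [2] gives $\kappa\approx1.3\times10^{-4}\ \mathrm{meV}^{-1}$, and $M$ is roughly $50\ \mathrm{meV}^2$. Near 50 meV the vertex term in Eq. (3) is then at most about $10^{-3}$ of the term before it. Equations (3) and (6) are exact within the constant-DOS model, but the finite systems following Theorem 3 and in Eq. (10) are the natural starting point for real data. We have not analyzed such data.

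Some questions remain open. The constants $\kappa_0$ and $K$ come from compactness and are not explicit, and the linear systems may be poorly conditioned on a fine grid. We have also not proved that the full spectrum is unique when both $\kappa$ and the spectrum are unrestricted. In that generality, Theorem 1 gives uniqueness of $\kappa$, $\mu^*$, and $M$.
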